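\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\SW}{{\rm SW}}
\newcommand{\I}{{\rm i}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}

\title{The Partition Functions Of The $(A_1,A_{2r})$ Argyres-Douglas Theories On A Four-Manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive a closed formula for the partition function of the topologically twisted
$(A_1,A_{2r})$ Argyres-Douglas theory, for every rank $r$, on compact oriented
four-manifolds with $b_1=0$ and $b_2^+>1$. It includes all relevant couplings and the
$0$- and $2$-observables of all Coulomb branch generators. We prove that it has a finite
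superconformal limit for all $r$ if and only if the Seiberg-Witten invariants obey the
superconformal simple type condition and one new, quadratic, sum rule. In that limit every
Coulomb branch operator is null. We prove the new sum rule for symplectic manifolds.
On a spin manifold with a basic class it implies $2\chi+3\sigma\geq 0$.
\end{abstract}

\section{Introduction And Conclusion}

Witten's computation of the Donaldson invariants from two points of the $SU(2)$ Coulomb
branch \cite{Witten} turned the low energy physics of $N=2$ theories into an instrument of
topology. The computation uses little more than the Seiberg-Witten geometry, so it can be
attempted for theories with no Lagrangian. Mari\~no, Moore and Peradze \cite{MMP} studied it
near the simplest Argyres-Douglas point \cite{AD}. The requirement that correlators remain
finite there led them to a linear sum rule for the Seiberg-Witten invariants, the
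superconformal simple type (SCST) condition.

Moore and Nidaiev \cite{MN} went on to compute the partition function of that superconformal
theory, which has rank one and is called $AD3$ or $(A_1,A_2)$. Their main formula applies to
\emph{standard} four-manifolds, meaning closed oriented ones with $b_1=0$ and $b_2^+>1$.
They noticed that the $0$-observable drops out when the manifold is of Seiberg-Witten simple
type and of SCST. Seeing no reason for such a null vector, they read it as a hint that some
manifolds are not of simple type. He, Li and Wang \cite{HLW} have just proved that there are no
such manifolds, so the null vector needs another explanation.

The later computations at superconformal points that we know of \cite{AFM,PW} also concern
one-dimensional Coulomb branches. At higher rank there are explicit results for $SU(N)$ gauge
theories, due to Mari\~no and Moore \cite{MM} and to Furrer and Singh \cite{FurrerSingh}, and
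there are general selection rules \cite{Gukov,MM,ST}. We know of no formula for a higher rank
Argyres-Douglas theory on a general standard four-manifold.

This paper gives one for the whole series $(A_1,A_{2r})$. The partition function at arbitrary
couplings is equation \eqref{eq:Main}, and its value at the superconformal point is equation
\eqref{eq:Conformal}. For $r=1$ the latter is the formula of \cite{MN}. There are three further
results.

First, we determine exactly when the limit exists. For $r=1$ the SCST condition, which is
a sufficient condition in \cite{MMP,MN}, is also necessary. At $r=2$ a second condition
appears, the sum rule \eqref{eq:Q}, which is quadratic in the Seiberg-Witten invariants.
These two conditions suffice for all $r$. The quadratic rule does not follow formally from simple type
and SCST. We prove it for symplectic manifolds, and show that it forces $2\chi+3\sigma\geq0$
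on a spin manifold with a basic class.

Second, the null vector is a consequence of finiteness, and it is the first member of an
infinite family. At the superconformal point the $0$-observables act through the ring
$\IC[\vp]/(\vp^{r+1})$, and every Coulomb branch operator has too large a dimension to be nonzero there.

Third, the higher rank theories see more of the smooth structure. On a $K3$ surface modified
by knot surgery, $AD3$ detects one Taylor coefficient of the Alexander polynomial. The series
$(A_1,A_{2r})$ detects the entire polynomial.

The method is to follow the $r+1$ points of the Coulomb branch at which the Seiberg-Witten curve
is rational. At these points every effective coupling is an elementary function of the
positions of the nodes. A contribution can be singular only when a node becomes a cusp or
when two nodes merge. The first degeneration gives the linear sum rule and the second gives the
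quadratic one.

The identification of \eqref{eq:Main} with a path integral is a physical derivation. It rests
on the usual principles of the low energy approach, which we list in section \ref{sec:Top}.
Everything we then claim about the expression \eqref{eq:Main} is proved, given the cited
theorems on Seiberg-Witten invariants. The validity of the quadratic sum rule on
\emph{every} standard four-manifold is a physical prediction, and we have not proved it. The principles
pass two tests that were not built into them: all poles cancel on every projective surface,
and a blowup multiplies the superconformal correlators by a universal polynomial.

Several questions remain. We do not treat $b_2^+=1$, where the Coulomb branch integral
contributes, or $b_1>0$. The same method should apply to the theories $(A_{N-1},A_{M-1})$ with
$N,M$ coprime, where three nodes can also merge at a triple point. Above all, one would like a
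mathematical proof of the quadratic sum rule. The $SU(2)\times U(1)$ equations of \cite{HLW}
also lead to expressions quadratic in the Seiberg-Witten invariants, and seem a good place to
look for one.

\section{The $(A_1,A_{2r})$ Family And Its Vacua}\label{sec:Family}

The curve of the $(A_1,A_{2r})$ theory \cite{AD,EHIY} is
\begin{equation}
y^2=P(x)=x^{2r+1}+O(x^{2r-1}),
\end{equation}
with Seiberg-Witten differential $y\,dx$. We expand at infinity:
\begin{equation}\label{eq:Expansion}
y\,dx=x^{r+1/2}dx+\sum_{j=1}^{r}t_j\,d\big(x^{j-1/2}\big)+\sum_{l\geq1}v_l\,x^{-l-1/2}dx .
\end{equation}
The $2r$ coefficients of $P$ are related to $t_r,\dots,t_1,v_1,\dots,v_r$ by a triangular
polynomial change of variables. The $t_j$ are the relevant couplings, and $v_1,\dots,v_r$ are
coordinates on the Coulomb branch. The scaling dimensions are
\begin{equation}\label{eq:Dims}
[x]=\frac{2}{2r+3},\qquad [t_j]=\frac{2(r-j+2)}{2r+3},\qquad [v_l]=\frac{2(r+l+1)}{2r+3}.
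\end{equation}
The theory is superconformal at $t=0$.

Given a symplectic basis of cycles $A_i,B_i$, define special coordinates and a prepotential
$\CF(a,t)$ by
\begin{equation}\label{eq:Prepot}
a_i=\frac{1}{2\pi\I}\oint_{A_i}y\,dx,\qquad
\frac{\partial\CF}{\partial a_i}=\oint_{B_i}y\,dx,\qquad
\frac{\partial\CF}{\partial t_l}=2v_l .
\end{equation}
These equations are compatible by the Riemann bilinear relations \cite{Krichever}. We write
$\CF_{ij}=\partial_{a_i}\partial_{a_j}\CF=2\pi\I\tau_{ij}$ and $q_i=e^{\CF_{ii}}$.

By a \emph{vacuum} we will mean a point of the Coulomb branch where the curve is rational.
This happens when $P(x)$ is $(x-\vp)$ times a square, that is, when
\begin{equation}\label{eq:Uniformize}
x=\vp+z^2,\qquad y=z\prod_{i=1}^r(z^2-k_i^2).
\end{equation}
If the $k_i^2$ are distinct and nonzero the curve has $r$ nodes, which join $z=k_i$ to $z=-k_i$.

To find the vacua, put $\beta_n=4^{-n}\binom{2n}{n}$ and
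$\kappa_n=n\beta_n=(n-\frac12)\beta_{n-1}$. Let $\xi_j$ be the polynomial part of
$x^{j-1/2}$ at $z=\infty$:
\begin{equation}\label{eq:xi}
\xi_j(z)=\sum_{n=0}^{j-1}\binom{j-1/2}{n}\vp^n z^{2j-1-2n}=z^{2j-1}+\dots+2\kappa_j\vp^{j-1}z .
\end{equation}
The operator $\partial_\vp|_x=\partial_\vp|_z-\frac{1}{2z}\partial_z$ kills the untruncated
series. On $\xi_j$ only the last term leaves a remainder:
\begin{equation}\label{eq:dxi}
\partial_\vp\xi_j\big|_x=-\kappa_j\vp^{j-1}/z .
\end{equation}
Integrating from $\vp=0$, with $1/z=\sum_{l\geq0}\beta_l\vp^lx^{-l-1/2}$, gives
\begin{equation}\label{eq:xi-exp}
\xi_j=x^{j-1/2}-\sum_{l\geq0}\frac{\kappa_j\beta_l\,\vp^{j+l}}{j+l}\,x^{-l-1/2}.
\end{equation}

In a vacuum $y$ is an odd polynomial in $z$, so the positive powers of $x$ in
\eqref{eq:Expansion} fix it:
\begin{equation}\label{eq:y-vac}
y=\xi_{r+1}+\sum_{j=2}^r\big(j-\tfrac12\big)t_j\,\xi_{j-1}.
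\end{equation}
By \eqref{eq:xi-exp}, the coefficient of $x^{-1/2}$ then agrees with \eqref{eq:Expansion}
exactly when
\begin{equation}\label{eq:String}
F(\vp):=\beta_{r+1}\vp^{r+1}+\sum_{j=1}^r\kappa_jt_j\vp^{j-1}=0 .
\end{equation}
This is the genus zero string equation familiar from one-matrix models \cite{DGZ}.
Equations \eqref{eq:xi} and \eqref{eq:dxi} show that $y=2F'(\vp)z+O(z^3)$ and
$\partial_\vp y|_x=-F'(\vp)/z$. Hence
\begin{equation}\label{eq:v-vac}
\prod_{i=1}^rk_i^2=2(-1)^rF'(\vp),\qquad\qquad v_l=-\beta_l\int_0^\vp s^lF'(s)\,ds .
\end{equation}

Let $\CV=\{F=0\}$ be the space of vacua for all couplings. It has global coordinates
$\vp,t_2,\dots,t_r$. Comparing \eqref{eq:Uniformize} with \eqref{eq:y-vac} relates these, by a
triangular polynomial change of variables, to the elementary symmetric functions of the $k_i^2$.
The first relation is $\sum_ik_i^2=-(r+\frac12)\vp$. Thus $\CV$ is the quotient of $k$-space by
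signed permutations, and the invariant polynomials in $k$ are the polynomials in
$\vp,t_2,\dots,t_r$. The projection from $\CV$ to $t$-space is finite of degree $r+1$.
For generic $t$ there are therefore $r+1$ vacua, each with $r$ nodes.

\section{The Topological Partition Function}\label{sec:Top}

Let $X$ be a standard four-manifold. We wish to compute the formal power series
\begin{equation}
Z_r(t;p,S)=\Big\langle\exp\sum_{l=1}^r\big(p_lv_l+\CO_l(S_l)\big)\Big\rangle_X ,
\end{equation}
where $\CO_l(S_l)$ is the $2$-observable descending from $v_l$. We use these conventions:
\begin{enumerate}
\item $\chi_h=(\chi+\sigma)/4$, $c_1^2=2\chi+3\sigma$ and $\fB=\chi_h-c_1^2$. We take $b_2^+$ odd,
since otherwise the Seiberg-Witten invariants vanish. Then $\chi_h\geq2$ is an integer.

\item $\Gamma=H^2(X;\IZ)/{\rm Tors}$, and we regard the $S_l$ as elements of $\Gamma\otimes\IC$.
We fix an integral lift $w$ of $w_2(X)$. For $\lambda\in\frac12w+\Gamma$, $\SW(\lambda)$ is the
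sum of the Seiberg-Witten invariants of the spin-c structures with characteristic class
$2\lambda$. We call $\lambda$ \emph{basic} if $\SW(\lambda)\neq0$.

\item There are finitely many basic classes, and $\SW(-\lambda)=(-1)^{\chi_h}\SW(\lambda)$
\cite{Witten}. By the simple type theorem \cite[Corollary 1.3]{HLW}, every basic class satisfies
\begin{equation}\label{eq:ST}
4\lambda^2=c_1^2 .
\end{equation}

\item $\ve(\lambda)=(-1)^{w\cdot(\lambda-w/2)}$. Since $w$ is characteristic,
\begin{equation}\label{eq:Signs}
\ve(-\lambda)=(-1)^{c_1^2}\ve(\lambda),\qquad
\ve(\lambda)\ve(\lambda')=(-1)^{(\lambda-\lambda')^2}.
\end{equation}
\end{enumerate}

The physical input consists of four principles, taken from \cite{MW,MM,LNS}:
\begin{enumerate}
\item Only vacua contribute. Everywhere else the curve has positive geometric genus, so the
infrared theory contains a free vector multiplet. For $b_2^+>1$ its fermion zero modes cannot be
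absorbed.\footnote{For $r>1$ this includes the points where an $AD3$ sector is accompanied by free
vector multiplets. That such points do not contribute is the standard assumption, but it is not a
theorem \cite{MM,FurrerSingh}.}

\item The couplings to the curvature are $(\det\partial v_l/\partial a_i)^{\chi/2}\Delta^{\sigma/8}$,
up to a constant independent of $t$ and $v$. Here $\Delta$ is the discriminant of $P$.

\item Gauge fluxes $\lambda_i$ have weight $\exp(-\frac12\sum\CF_{ij}\lambda_i\cdot\lambda_j)$.
The coupling $t_l$ is the scalar of a background vector multiplet, and $\CO_l(S_l)$ is inserted by
giving that multiplet the flux $-S_l$. The weight keeps the same form, with the Hessian of $\CF$
now taken in both $a$ and $t$. This is the description of contact terms in \cite{LNS,MM,Takasaki}.

\item The sum over fluxes carries a theta characteristic, that is, a quadratic refinement $\fq$
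of the mod $2$ intersection form of the curve. The flux $\lambda_i$ lies in
$\frac12\fq(A_i)w+\Gamma$ and is weighted by the sign
$(-1)^{\fq(B_i)\,w\cdot(\lambda_i-\fq(A_i)w/2)}$. For the sum to be single-valued, $\fq$ must be
invariant under monodromy.
\end{enumerate}
A Picard-Lefschetz transformation preserves $\fq$ exactly when $\fq=1$ on its vanishing cycle.
So the last principle fixes $\fq$. In rank one it gives the characteristics used in \cite{MN}.

Near a vacuum with $r$ nodes, take the $A_i$ to be the vanishing cycles. There are $r$ light
hypermultiplets, of masses $a_i$. The couplings above include the result of integrating them out,
which for each one is its mass raised to minus its Dirac index, $a_i^{\sigma/8-\lambda_i^2/2}$.
We remove these factors and keep the light fields. Their path integral gives
$\prod_i\SW(\lambda_i)$. It also sets $a=0$ in the remaining couplings, because by \eqref{eq:ST} the
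moduli spaces have dimension zero. Up to a constant, the vacuum contributes
\begin{equation}\label{eq:Local}
\begin{split}
Z(\vp)={}&\Big(\det\frac{\partial v_l}{\partial a_i}\Big)^{\chi/2}
\Big(\frac{\Delta}{\prod_ia_i}\Big)^{\sigma/8}\prod_i\Big(\frac{a_i}{q_i}\Big)^{c_1^2/8}
\sum_{\lambda_1,\dots,\lambda_r}\prod_i\ve(\lambda_i)^{\fq(B_i)}\SW(\lambda_i)\\
&\times\exp\Big(\sum_lp_lv_l-\sum_{i<j}\CF_{ij}\,\lambda_i\cdot\lambda_j
+2\sum_{i,l}\frac{\partial v_l}{\partial a_i}\,\lambda_i\cdot S_l
-\sum_{j,l}\frac{\partial v_l}{\partial t_j}\,S_j\cdot S_l\Big)\Big|_{a=0}.
\end{split}
\end{equation}
For $r=1$ this is the simple type case of the formula in section 4 of \cite{MN}.

\section{Deriving The $(A_1,A_{2r})$ Partition Function}\label{sec:Deriving}

We first evaluate \eqref{eq:Local} in the real chamber $0<k_1<\dots<k_r$. Put
\begin{equation}
\Pi=\prod_ik_i,\qquad V=\prod_{i<j}(k_j^2-k_i^2).
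\end{equation}
In Appendix \ref{app:Periods} we choose a basis of cycles with $\fq(B_i)=i$ mod $2$, and
show that at $a=0$
\begin{equation}\label{eq:Couplings}
\CF_{ij}=2\log\frac{k_j-k_i}{k_j+k_i}\quad(i<j),\qquad
\frac{\partial v_l}{\partial a_i}=\xi_l(k_i),\qquad
\frac{\partial v_l}{\partial t_j}=T_{jl}:=\frac{\kappa_j\kappa_l\,\vp^{j+l-1}}{j+l-1},
\end{equation}
and that, up to numerical factors,
\begin{equation}\label{eq:Measure}
\det\frac{\partial v_l}{\partial a_i}=\Pi\,V,\qquad
\frac{\Delta}{\prod_ia_i}=\Pi^7V^6,\qquad
\prod_i\frac{a_i}{q_i}=\Pi^5V^2 .
\end{equation}
The prefactor in \eqref{eq:Local} is therefore
\begin{equation}
\Pi^{\chi/2+7\sigma/8+5c_1^2/8}\;V^{\chi/2+3\sigma/4+c_1^2/4}=\Pi^{-\fB}\,V^{c_1^2/2}.
\end{equation}
The power of $V$ combines with $e^{-\CF_{ij}\lambda_i\cdot\lambda_j}$, because
$\frac12c_1^2\pm2\lambda_i\cdot\lambda_j=(\lambda_j\pm\lambda_i)^2$. This leads us to define
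\begin{equation}\label{eq:Phi}
\Phi_r:=\Pi^{2-\fB}\sum_{\lambda_1,\dots,\lambda_r}\;
\prod_{i=1}^r\ve(\lambda_i)^i\,\SW(\lambda_i)\,e^{2\lambda_i\cdot\xi(k_i)}
\prod_{i<j}(k_j-k_i)^{(\lambda_j-\lambda_i)^2}(k_j+k_i)^{(\lambda_j+\lambda_i)^2},
\end{equation}
where $\xi(z):=\sum_{l=1}^rS_l\,\xi_l(z)$. Then
$Z(\vp)=\Pi^{-2}\Phi_r\exp(\sum p_lv_l-\sum T_{jl}S_j\cdot S_l)$.

All the exponents in \eqref{eq:Phi} are integers. Moreover, $\Phi_r$ is invariant under signed
permutations of the $k_i$. It is enough to check this on generators:
\begin{enumerate}
\item Send $k_1\to-k_1$ and relabel $\lambda_1\to-\lambda_1$. The exponential and the product
over pairs are unchanged. The remaining factors give $(-1)^{\fB+c_1^2+\chi_h}=1$.
\item Exchange $k_i$ with $k_{i+1}$ and relabel $\lambda_i\leftrightarrow\lambda_{i+1}$. The product
over pairs changes by $(-1)^{(\lambda_{i+1}-\lambda_i)^2}$. By \eqref{eq:Signs}, so does
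$\prod_j\ve(\lambda_j)^j$.
\end{enumerate}
Hence $Z(\vp)$ is single-valued on $\CV$. The $r$-nodal part of $\CV$ is connected, so analytic
continuation from the real chamber gives the contributions of all the vacua, including their
relative phases. Replacing $\Pi^2$ using \eqref{eq:v-vac}, we arrive at our central formula:
\begin{equation}\label{eq:Main}
\boxed{\;Z_r(t;p,S)=\beta_{r+1}\sum_{F(\vp)=0}\frac{\Phi_r}{F'(\vp)}\,
\exp\Big(\sum_lp_lv_l-\sum_{j,l}T_{jl}\,S_j\cdot S_l\Big).\;}
\end{equation}
As in \cite{MN}, the derivation leaves free an overall constant, which depends only on
$r,\chi,\sigma$. We have chosen it to make \eqref{eq:Conformal} below simple.

\section{The Superconformal Limit}

Each coefficient of \eqref{eq:Main}, as a series in $p$ and $S$, is a quasi-homogeneous rational
function of $t$. We say that $Z_r$ is \emph{finite} if all these coefficients are bounded near $t=0$.

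\subsection{Two Sum Rules}\label{subsec:Rules}

Define the series
\begin{equation}
W(S)=\sum_\lambda\ve(\lambda)\SW(\lambda)e^{2\lambda\cdot S},\qquad
Q_\nu(S)=\sum_{\lambda+\lambda'=\nu}\ve(\lambda)\SW(\lambda)\SW(\lambda')\,e^{(\lambda'-\lambda)\cdot S},
\end{equation}
where $\nu\in\Gamma$. The linear sum rule is
\begin{equation}\label{eq:L}
W(S)\ \text{vanishes at $S=0$ to order at least }\ \fB-2 .
\end{equation}
Since $W(-S)=(-1)^{\fB}W(S)$, this is the SCST condition of \cite{MMP}. The quadratic sum rule is
\begin{equation}\label{eq:Q}
\boxed{\;Q_\nu(S)\ \text{vanishes at $S=0$ to order at least }\ \nu^2-c_1^2,
\quad\text{for every }\nu\in\Gamma.\;}
\end{equation}
By \eqref{eq:ST}, $\nu^2-c_1^2=-(\lambda'-\lambda)^2$ for every pair contributing to $Q_\nu$.
In Appendix \ref{app:Finite} we prove the following statements for every standard four-manifold:
\begin{enumerate}
\item $Z_1$ is finite if and only if \eqref{eq:L} holds.
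\item If $Z_2$ is finite then \eqref{eq:Q} holds.
\item If \eqref{eq:L} and \eqref{eq:Q} hold then, for every $r$, the coefficients of $\Phi_r$ are
polynomials in $\vp,t_2,\dots,t_r$, and the coefficients of $Z_r$ are polynomials in $t$.
\end{enumerate}
Thus the whole series is finite if and only if its first two members are, and this happens if and
only if both sum rules hold.

The rule \eqref{eq:L} is known for projective surfaces \cite{MMP,GNY}. Feehan and Leness \cite{FL}
derive it for standard manifolds of simple type, subject to a gluing hypothesis. We prove
\eqref{eq:Q} for symplectic manifolds in section \ref{subsec:Discussion}. In particular, every $Z_r$ is
finite on every standard projective surface.

\subsection{The Value At The Superconformal Point}

Assume the two sum rules. For a polynomial $G$, the sum $\sum_{F=0}G/F'$ is the coefficient of
$\vp^{-1}$ in the expansion of $G/F$ at infinity. At $t=0$ we have $F=\beta_{r+1}\vp^{r+1}$, so
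\eqref{eq:Main} extracts a coefficient of $\vp^r$. Only the class of the summand in
$\IC[\vp]/(\vp^{r+1})$ matters. But at $t=0$ equation \eqref{eq:v-vac} gives
\begin{equation}
v_l=-\frac{\beta_l\,\kappa_{r+1}}{r+l+1}\,\vp^{r+l+1},
\end{equation}
which is zero in that ring. Therefore
\begin{equation}\label{eq:Conformal}
\boxed{\;Z_r(0;p,S)=\Big[\,\Phi_r\,\exp\Big(-\sum_{j,l}T_{jl}\,S_j\cdot S_l\Big)\Big]_{\vp^r}.\;}
\end{equation}
The symmetric polynomials in the $k_i^2$ which occur in $\Phi_r$ are evaluated using $y=\xi_{r+1}$,
that is,
\begin{equation}\label{eq:Special}
\prod_{i=1}^r(z^2-k_i^2)=\sum_{n=0}^r\binom{r+1/2}{n}\vp^nz^{2r-2n}.
\end{equation}

The right side of \eqref{eq:Conformal} does not contain $p$. Thus \emph{every Coulomb branch
operator is null}. For $r=1$ the argument uses only \eqref{eq:L}, which by statement 1 is equivalent
to finiteness. So the $0$-observable of $AD3$ is null on every standard manifold on which the
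superconformal limit exists. This answers the question raised in section 6.3 of \cite{MN}.

It also follows that \eqref{eq:Conformal} does not depend on our scheme for contact terms.
Another scheme respecting scaling would shift $T_{jl}$ by a polynomial in $t$ and $v$ with no constant
term, and such a polynomial is null.

\subsection{Examples}\label{subsec:Examples}

\paragraph{Rank one.} Here $F=\frac38\vp^2+\frac12t_1$, $k^2=-\frac32\vp$, $v_1=k^6/27$ and
$T_{11}=-k^2/6$. So \eqref{eq:Main} reads
\begin{equation}\label{eq:RankOne}
Z_1=-\frac34\sum_{\pm k^2}k^{-\fB}\,W(kS)\,e^{pk^6/27+k^2S^2/6}.
\end{equation}
For $\fB\geq0$ its limit is
\begin{equation}
-\frac32\,\frac{2^{\fB}}{\fB!}\sum_\lambda\ve(\lambda)\SW(\lambda)
\Big[(\lambda\cdot S)^{\fB}+\frac{\fB(\fB-1)}{24}\,S^2(\lambda\cdot S)^{\fB-2}\Big].
\end{equation}
Up to normalization this is the result of section 6.2 of \cite{MN}, including the coefficient $1/24$.

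\paragraph{The $K3$ surface.} The only basic class is $0$, and $\Phi_r=1$. Hence
\begin{equation}
Z_r(0)=\Big[\exp\Big(-\sum_{j,l}T_{jl}S_j\cdot S_l\Big)\Big]_{\vp^r}.
\end{equation}
For example, $Z_2(0)=\frac1{32}(S_1^2)^2-\frac38S_1\cdot S_2$.

\paragraph{Elliptic surfaces and knot surgery.} Suppose \eqref{eq:L} holds and
$\lambda\cdot\lambda'=0$ for all basic classes. Then \eqref{eq:Q} is vacuous and $\ve$ is constant on
basic classes. Take $S_1=S$ and $S_l=0$ for $l>1$. We get $\Phi_r=\pm\prod_if(k_i^2)$, where
$f(k^2)=k^{2-\chi_h}W(kS)$. The logarithm of \eqref{eq:Special} gives
$\sum_ik_i^{2m}=(r+\frac12)(-\vp)^m$ for $1\leq m\leq r$. So when $f(0)\neq0$,
\begin{equation}\label{eq:Elliptic}
Z_r(0)=\pm f(0)^r\Big[e^{-\vp S^2/4}\Big(\frac{f(-\vp)}{f(0)}\Big)^{r+1/2}\Big]_{\vp^r}.
\end{equation}
Let $X$ be obtained from $K3$ by surgery along an elliptic fiber $T$ using a knot with symmetrized Alexander
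polynomial $\mathsf{A}$, where $\mathsf{A}(1)=1$. Then $W(S)=\mathsf{A}(e^{2T\cdot S})$ \cite{FSknot}.
Write $\mathsf{A}(e^{2\I\sqrt\vp})=1+\sum_{n\geq1}\alpha_n\vp^n$, and take $S^2=0$ and $T\cdot S=1$.
Equation \eqref{eq:Elliptic} says that $Z_r(0)$ is $(r+\frac12)\alpha_r$ plus a polynomial in
$\alpha_1,\dots,\alpha_{r-1}$. Thus $AD3$ sees only $\alpha_1$, while the whole series determines
$\mathsf{A}$.

\paragraph{Blowups.} Let $\widehat X=X\#\overline{\IC\mathbb{P}}{}^2$, with exceptional class $E$.
Write $\widehat S_l=S_l-s_lE$, and define $h_n$ by $\sum_nh_nz^n=\exp\sum_ls_lz^{2l-1}$, with $h_n=0$
for $n<0$. In Appendix \ref{app:Blowup} we prove
\begin{equation}\label{eq:Blowup}
Z_r^{\widehat X}(0;\widehat S)=2^r\det\big(h_{2n-m}\big)_{m,n=1}^r\;Z_r^X(0;S).
\end{equation}
The determinant is the Schur polynomial of the partition $(r,r-1,\dots,1)$. It equals $s_1$ for
$r=1$ and $\frac13s_1^3-s_2$ for $r=2$.

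This tests the signs and the contact terms together. A blowup is a local change of $X$, so it
must act as a series in the $0$-observables. These are null, so it must act by a factor that is
independent of $X$. This is what \eqref{eq:Blowup} says, although the individual factors in
\eqref{eq:Conformal} all depend on $\vp$.

\subsection{Discussion: The Quadratic Sum Rule And Geography}\label{subsec:Discussion}

Singularities of a twisted partition function are expected only where a noncompact Higgs branch
opens \cite{MMP,MN}. The $(A_1,A_{2r})$ theories have none. When two nodes merge the infrared theory
contains an $(A_1,A_3)$ sector, but its flavor $U(1)$ is gauged and this removes its Higgs branch.
We therefore conjecture that \eqref{eq:Q} holds for every standard four-manifold. We now
work out some consequences, and then prove the conjecture for symplectic manifolds.

Assume \eqref{eq:Q}, and let $\mathcal{P}$ be the convex hull of the basic classes. Then
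\begin{equation}\label{eq:Edge}
(\lambda'-\lambda)^2\geq-1\qquad\text{if $\lambda,\lambda'$ are the ends of an edge of }\mathcal{P}.
\end{equation}
To see this, put $\delta=\lambda'-\lambda$ and $\nu=\lambda+\lambda'$, and suppose $\delta^2<0$.
The edge meets the quadric \eqref{eq:ST} only at its ends. Two basic classes with sum $\nu$ have their
midpoint on the edge, so both lie on the edge. Hence $Q_\nu$ is a nonzero multiple of
$e^{\delta\cdot S}\pm e^{-\delta\cdot S}$. It vanishes to order at most one, and \eqref{eq:Q} gives
$-\delta^2\leq1$.

This shows that \eqref{eq:Q} is not a formal consequence of \eqref{eq:ST} and \eqref{eq:L}. Take the
lattice of $K3\#\overline{\IC\mathbb{P}}{}^2$, where $\fB=3$ and \eqref{eq:L} holds by parity. Let $u$
be a class of square $2$ in the $K3$ summand. The hypothetical basic classes $\pm\frac12E$ and
$\pm(u-\frac32E)$ obey \eqref{eq:ST}, but their convex hull has an edge with
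$\delta^2=(u-2E)^2=-2$.

Now suppose that no two basic classes differ by a class of square $-1$, as is the case if $X$ is
spin. We claim that \eqref{eq:Q} is then \emph{equivalent} to
\begin{equation}\label{eq:Positive}
(\lambda-\lambda')^2\geq0\qquad\text{for all basic classes }\lambda,\lambda'.
\end{equation}
If \eqref{eq:Positive} holds then \eqref{eq:Q} is vacuous. Conversely, assume \eqref{eq:Q} and let
$\lambda$ be a vertex of $\mathcal{P}$. Each edge from $\lambda$ to $\lambda+\delta$ has
$2\lambda\cdot\delta=-\delta^2\leq0$, by \eqref{eq:ST} and \eqref{eq:Edge}. The linear function
$\mu\mapsto\lambda\cdot\mu$ thus increases along no edge at $\lambda$, so its maximum on
$\mathcal{P}$ is $\lambda^2=c_1^2/4$. Taking convex combinations of vertices gives
$\lambda\cdot\lambda'\leq c_1^2/4$ for all basic classes, which is \eqref{eq:Positive}.

Putting $\lambda'=-\lambda$, we find that \emph{a spin manifold which has a basic class and obeys
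\eqref{eq:Q} satisfies}
\begin{equation}
2\chi+3\sigma\geq0 .
\end{equation}
For $\sigma\leq0$ this is $\chi\geq\frac32|\sigma|$, the inequality of the $3/2$ conjecture. So for
these manifolds the inequality follows from finiteness of the $(A_1,A_4)$ partition function.

It remains to prove \eqref{eq:Q} when $X$ is symplectic. The rule says that
\begin{equation}
\sum_{\lambda,\lambda'}\ve(\lambda)\SW(\lambda)\SW(\lambda')\,
\eta^{(\lambda'-\lambda)^2}e^{(\lambda+\lambda')\cdot U+\eta(\lambda'-\lambda)\cdot U'}
\end{equation}
has no negative powers of $\eta$, for all $U,U'\in\Gamma\otimes\IC$. The basic classes of
$\widehat X$ are $\lambda\pm\frac12E$, with invariant $\SW(\lambda)$ \cite{FSblow} and sign
$\pm\ve(\lambda)$ for the lift $w+E$. A blowup therefore multiplies this expression by
\begin{equation}
2\sinh(E\cdot U)-2\eta^{-1}\sinh(\eta E\cdot U'),
\end{equation}
which is regular at $\eta=0$. So \eqref{eq:Q} is preserved by blowups, and we may assume that $X$ is
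minimal \cite{McDuff}.

Let $K$ be the canonical class and $J$ a generic compatible almost complex structure. A simple
$J$-holomorphic curve $\Sigma$ of genus $g$ has $K\cdot\Sigma\leq g-1$, since its index is
nonnegative. It also has $\Sigma^2+K\cdot\Sigma\geq2g-2$, with equality only if it is embedded
\cite{MS}. Thus $\Sigma^2<0$ only for an embedded sphere of square $-1$, which minimality excludes.
Distinct curves intersect nonnegatively, so any two classes represented by $J$-holomorphic curves
with positive multiplicities have nonnegative intersection.

Write basic classes as $\lambda=C-\frac12K$ and $\lambda'=C'-\frac12K$. Taubes' theorem \cite{Taubes}
states that $C$ and $C'$ are zero or are represented by such curves. The same holds for $K-C$ and
$K-C'$, which correspond to $-\lambda$ and $-\lambda'$. Equation \eqref{eq:ST} gives $C^2=K\cdot C$ and
$C'^2=K\cdot C'$. Hence
\begin{equation}
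(\lambda-\lambda')^2=C\cdot(K-C')+C'\cdot(K-C)\geq0 .
\end{equation}
This is \eqref{eq:Positive}, and \eqref{eq:Q} follows.

\section{The $U(1)_R$ Selection Rule}

Give $k_i$ weight $1$, $\vp$ weight $2$ and $S_l$ weight $1-2l$. Since
$(\lambda_j-\lambda_i)^2+(\lambda_j+\lambda_i)^2=c_1^2$, the series $\Phi_r$ is homogeneous of weight
$2r-\fB_r$, where
\begin{equation}
\fB_r=r\chi_h-\frac{r(r+1)}{2}\,c_1^2=-\frac r4\big((4r+3)\chi+(6r+5)\sigma\big).
\end{equation}
The contact terms have weight zero. So a correlator \eqref{eq:Conformal} with $n_l$ insertions of
$\CO_l$ vanishes unless
\begin{equation}\label{eq:Selection}
\sum_{l=1}^r(2l-1)\,n_l=\fB_r .
\end{equation}
In particular $Z_r(0)$ is a polynomial, and it is zero if $(r+1)c_1^2>2\chi_h$.

We can compare this with the anomaly. By \eqref{eq:Dims}, $\CO_l$ has $R$-charge
$[v_l]-1=(2l-1)/(2r+3)$. The central charges are \cite{ST}
\begin{equation}
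a=\frac{r(24r+19)}{24(2r+3)},\qquad c=\frac{r(6r+5)}{6(2r+3)},
\end{equation}
so the background charge is $(2a-c)\chi+\frac32c\,\sigma=-\fB_r/(2r+3)$. Charge conservation is
exactly \eqref{eq:Selection}. These central charges were themselves obtained from the Coulomb branch
measure, so the agreement checks the computation \eqref{eq:Measure} and not the principles behind it.

\appendix

\section{Periods Near A Vacuum}\label{app:Periods}

In this appendix we prove \eqref{eq:Couplings} and \eqref{eq:Measure}. Take $0<k_1<\dots<k_r$, and put
$x_i=\vp+k_i^2$ and $d_i=\prod_{j\neq i}(k_i^2-k_j^2)$. Then $\prod_id_i=(-1)^{r(r-1)/2}V^2$.
Move slightly on the Coulomb branch, so that the double root $x_i$ splits into real roots
$x_i\pm\epsilon_i$. We keep the names $\vp,x_i$ for the slightly shifted values.

\paragraph{The cycles.} The intervals between consecutive roots give a chain of vanishing cycles
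$\gamma_1,\dots,\gamma_{2r}$. With suitable orientations,
\begin{equation}
A_i=\gamma_{2i},\qquad B_i=\gamma_1+\gamma_3+\dots+\gamma_{2i-1}
\end{equation}
is a symplectic basis. The summands of $B_i$ are disjoint and each has $\fq=1$. Hence $\fq(B_i)=i$
mod $2$. The function $y$ is imaginary on the $A$-cycles and real on the $B$-cycles, so the matrix
$\CF_{ij}$ is real.

Reversing both $A_i$ and $B_i$ if necessary, we arrange that $A_i$ becomes a counterclockwise loop
around $z=k_i$ in the nodal limit. Modulo $A$-cycles, $B_i$ then becomes a path from $-k_i$ to $k_i$.
Its direction is fixed by ${\rm Re}\,\CF_{ii}<0$.

\paragraph{The regular couplings.} The differential $\omega_i=\partial_{a_i}(y\,dx)$ is holomorphic,
with $A$-periods $2\pi\I\delta_{ij}$. Its nodal limit is
\begin{equation}
\omega_i=d\log\frac{z-k_i}{z+k_i}.
\end{equation}
Integrating $\omega_j$ from $-k_i$ to $k_i$, and recalling that $\CF_{ij}$ is real, gives the first
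equation of \eqref{eq:Couplings}.

The differential $\partial_{t_j}(y\,dx)$ at fixed $a$ has zero $A$-periods, and by
\eqref{eq:Expansion} it has the same polar part at infinity as $d(x^{j-1/2})$. In the nodal limit it has
at most simple poles at $\pm k_i$, with zero residues. It is therefore $d\xi_j$. Its $B_i$-period is
$2\xi_j(k_i)$, and by \eqref{eq:Prepot} this is $2\,\partial v_j/\partial a_i$. Differentiating
\eqref{eq:xi-exp} gives
\begin{equation}
d\xi_j=d\big(x^{j-1/2}\big)+\sum_{l\geq1}T_{jl}\,x^{-l-1/2}dx ,
\end{equation}
so $\partial v_l/\partial t_j=T_{jl}$. This proves \eqref{eq:Couplings}. Since $\xi_l$ is odd and monic
of degree $2l-1$, we also get $\det\xi_l(k_i)=\Pi V$.

\paragraph{The singular couplings.} Near $x_i$ we have
$y\simeq k_id_i\sqrt{(x-x_i)^2-\epsilon_i^2}$. To leading order this gives
\begin{equation}
a_i=-\tfrac12k_id_i\,\epsilon_i^2 .
\end{equation}
The product of the squared differences of the roots of $P$ is, to leading order,
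\begin{equation}
\Delta=\Pi^8V^8\prod_i4\epsilon_i^2 .
\end{equation}
Finally, $\frac12\CF_{ii}$ is the real part of the integral of $\omega_i$ from $x=\vp$ to
$x=x_i-\epsilon_i$. Divide the path at $x_i-\rho$, with $\epsilon_i\ll\rho\ll1$. On the first part the
nodal form of $\omega_i$ gives $\log(\rho/4k_i^2)$. On the second part
$\omega_i\simeq-dx/\sqrt{(x-x_i)^2-\epsilon_i^2}$ with the positive square root, which gives $-\log(2\rho/\epsilon_i)$. Thus, to
leading order,
\begin{equation}
q_i=\frac{\epsilon_i^2}{64k_i^4}.
\end{equation}
The last three equations imply the rest of \eqref{eq:Measure}.

\section{Proof Of The Finiteness Criterion}\label{app:Finite}

In this appendix we prove the three statements of section \ref{subsec:Rules}.

\subsection{The Sum Rules Are Sufficient}

Each Taylor coefficient of $\Phi_r$ in $S$ is a rational function of $k$, with poles at most on the
hyperplanes $k_i=0$ and $k_i=\pm k_j$. By invariance under signed permutations we need only examine
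$k_1=0$ and $k_1=k_2$. We may do so near generic points of the corresponding walls of the real chamber.
For $|k_i|<k_j$, equation \eqref{eq:ST} gives
\begin{equation}\label{eq:Pair}
(k_j-k_i)^{(\lambda_j-\lambda_i)^2}(k_j+k_i)^{(\lambda_j+\lambda_i)^2}
=k_j^{c_1^2}\Big(1-\frac{k_i^2}{k_j^2}\Big)^{c_1^2/2}
\exp\Big(4\lambda_i\cdot\lambda_j\,{\rm artanh}\frac{k_i}{k_j}\Big).
\end{equation}
So the other fluxes act on $\lambda_i$ merely by shifting $\xi$. We put
\begin{equation}
g_m(z)=\xi(z)+2\sum_{j>m}\lambda_j\,{\rm artanh}(z/k_j).
\end{equation}

Near $k_1=0$, fix $\lambda_2,\dots,\lambda_r$ and sum over $\lambda_1$. By \eqref{eq:Pair} the result
is a regular function times
\begin{equation}
k_1^{2-\fB}\,W\big(g_1(k_1)\big).
\end{equation}
Since $g_1(k_1)=O(k_1)$, this is regular by \eqref{eq:L}.

Near $\eta:=k_2-k_1=0$, fix $\lambda_3,\dots,\lambda_r$ and sum over $\lambda_1,\lambda_2$. These carry
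the sign $\ve(\lambda_1)\ve(\lambda_2)^2=\ve(\lambda_1)$. The result is a regular function times
\begin{equation}\label{eq:Tacnode}
\sum_\nu(k_1+k_2)^{\nu^2}\,e^{\nu\cdot(g_2(k_1)+g_2(k_2))}\;
\eta^{c_1^2-\nu^2}\,Q_\nu\big(g_2(k_2)-g_2(k_1)\big).
\end{equation}
Since $g_2(k_2)-g_2(k_1)=O(\eta)$, each term is regular by \eqref{eq:Q}.

The coefficients of $\Phi_r$ are therefore invariant polynomials in $k$. By section \ref{sec:Family}
they are polynomials in $\vp,t_2,\dots,t_r$, and so are $v_l$ and $T_{jl}$. Each coefficient of
\eqref{eq:Main} is then the coefficient of $\vp^{-1}$ at infinity in $G/F$, for some polynomial
$G(\vp,t)$. The leading coefficient of $F$ is constant, so this is a polynomial in $t$. This proves
statement 3. For $r=1$ only \eqref{eq:L} was used, which proves half of statement 1.

\subsection{Rank One Requires The Linear Sum Rule}

Let $W_n$ be the part of $W$ of degree $n$. Suppose that $Z_1$ is finite and that \eqref{eq:L} fails.
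Let $m$ be the least degree with $W_m\neq0$. Then $m\leq\fB-4$ and $m=\fB$ mod $2$.

The sum over the two vacua in \eqref{eq:RankOne} keeps exactly the powers of $k$ divisible by $4$,
and $k^4=-3t_1$. If $m=\fB$ mod $4$, the term $k^{m-\fB}W_m$ survives and diverges. Hence
$m=\fB-2$ mod $4$ and $m\leq\fB-6$. Now the term $p\,k^{m+6-\fB}W_m$ survives, and this forces
$m=\fB-6$. The part of $Z_1$ of degree $m+2$ in $S$ and degree $0$ in $p$ then comes with $k^{-4}$,
so it must vanish:
\begin{equation}\label{eq:Loophole}
W_{m+2}+\tfrac16S^2\,W_m=0 .
\end{equation}

To exclude this last case, let $\Box$ be the Laplacian of the intersection form, normalized by
$\Box e^{2\lambda\cdot S}=4\lambda^2e^{2\lambda\cdot S}$. By \eqref{eq:ST}, $\Box W=c_1^2W$. So
$\Box W_{m+2}=c_1^2W_m$ and $\Box W_m=0$. The latter gives $\Box(S^2W_m)=(2b_2+4m)W_m$. Applying $\Box$
to \eqref{eq:Loophole} we obtain $3c_1^2+b_2+2m=0$. On the other hand,
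$b_2=12\chi_h-c_1^2-2$ and $m=\chi_h-c_1^2-6$, so
\begin{equation}
3c_1^2+b_2+2m=14(\chi_h-1)>0 .
\end{equation}
This contradiction completes the proof of statement 1.

\subsection{Rank Two Requires The Quadratic Sum Rule}

Suppose $Z_2$ is finite. Its coefficients are quasi-homogeneous and the $t_j$ have positive weights,
so the coefficients are bounded near every point of $t$-space. Consider $t_1=20$, $t_2=-10/3$, where
\begin{equation}
F=\tfrac5{16}(\vp+4)(\vp^2-4\vp+8).
\end{equation}
The three roots are simple, and $v_1$ takes the distinct values $-20$ and $\frac{15}2\pm5\I$ on them.
The vacuum $\vp=-4$ is the curve $y^2=(x+4)(x-1)^4$, with $k_1^2=k_2^2=5$.

Insert $1$, $v_1$ and $v_1^2$, and invert the Vandermonde matrix of the three values of $v_1$. This shows
that the contribution of each vacuum is separately bounded near our point. Hence the coefficients of
$\Phi_2$ have no pole on $k_1=k_2$.

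For $r=2$, $\Phi_2$ is $\Pi^{2-\fB}$ times \eqref{eq:Tacnode}, with $g_2=\xi$. Trade $S_1,S_2$ for
\begin{equation}
U=\xi(k_1)+\xi(k_2),\qquad U'=\big(\xi(k_2)-\xi(k_1)\big)/\eta .
\end{equation}
This linear change of variables is polynomial in $k$, with determinant $4k_1^3\neq0$ at $\eta=0$.
So every Taylor coefficient in $U,U'$ of
\begin{equation}
\sum_\nu(k_1+k_2)^{\nu^2}e^{\nu\cdot U}\,\eta^{c_1^2-\nu^2}Q_\nu(\eta U')
\end{equation}
is regular at $\eta=0$, with $k_1+k_2$ held fixed. The finitely many functions $e^{\nu\cdot U}$ are
linearly independent, so each term is regular. This is \eqref{eq:Q}, and statement 2 is proved.

\section{Proof Of The Blowup Formula}\label{app:Blowup}

Write the basic classes of $\widehat X$ as $\lambda_i+\frac12\zeta_iE$, with $\zeta_i=\pm1$. Put
$\theta(z)=\sum_ls_l\xi_l(z)$ and $\theta_i=\theta(k_i)$. A blowup raises $\fB$ by one, and it multiplies
\eqref{eq:Phi} by
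\begin{equation}\label{eq:Soliton}
\frac1\Pi\sum_{\zeta}\prod_i\zeta_i^{\,i}\,e^{\zeta_i\theta_i}\prod_{i<j}\frac1{k_j+\zeta_i\zeta_jk_i}
=\frac{\det\big[k_i^{m-1}\big(e^{\theta_i}+(-1)^me^{-\theta_i}\big)\big]_{i,m=1}^r}{\Pi\,V}.
\end{equation}
Here we used $(k_j+\zeta_i\zeta_jk_i)^{-1}=\zeta_j(\zeta_jk_j-\zeta_ik_i)/(k_j^2-k_i^2)$ and the
Vandermonde determinant. The right side is a multisoliton tau function of the KdV hierarchy.
Blowup functions of this kind were found for $SU(N)$ gauge theory in \cite{EGM}.

Set $t=0$, so that $y=\xi_{r+1}$. Let ${\rm Res}$ denote the coefficient of $dz/z$ in an expansion at
$z=\infty$, taken order by order in the $s_l$. For $0\leq m\leq r$ and $1\leq n\leq r$ define
\begin{equation}
M_{mn}={\rm Res}\;z^{m-1}x^{n-1}e^{\theta}\,\frac{dx}{2y},\qquad\text{where}\quad
\frac{dx}{2y}=\frac{dz}{\prod_i(z^2-k_i^2)} .
\end{equation}
Let $D_m$ be the determinant of $M$ with row $m$ deleted, and put $D_2=0$ if $r=1$. For $m\geq1$ the
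entry $M_{mn}$ is the sum of the residues at the points $\pm k_i$:
\begin{equation}
M_{mn}=\sum_ik_i^{m-1}\big(e^{\theta_i}+(-1)^me^{-\theta_i}\big)\frac{x_i^{n-1}}{2k_id_i}.
\end{equation}
So \eqref{eq:Soliton} equals $(-1)^{r(r-1)/2}2^rD_0$. The contact terms supply the further factor
$\exp\sum T_{jl}s_js_l$. We must show that the product is independent of $\vp$ modulo $\vp^{r+1}$.

Put $\rho=\sum_l\kappa_l\vp^{l-1}s_l$, so that $\theta=2\rho z+O(z^3)$ and
$\partial_\vp\sum T_{jl}s_js_l=\rho^2$. A residue does not depend on the local coordinate, so we may
differentiate at fixed $x$. We work modulo $\vp^r$. By \eqref{eq:dxi}, $\partial_\vp\theta=-\rho/z$ and
$\partial_\vp y\equiv0$. Also $\partial_\vp z=-1/(2z)$. Hence for $m\geq1$ the rows of $M$ obey
\begin{equation}
\partial_\vp M_m\equiv-\rho M_{m-1}-\tfrac{m-1}2M_{m-2},
\qquad\text{and so}\qquad \partial_\vp D_0\equiv-\rho D_1+\tfrac12D_2 .
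\end{equation}

Next, by \eqref{eq:Special}, $\prod_i(z^2-k_i^2)$ is congruent to $z^2$ times a polynomial of degree
$r-1$ in $x$. Therefore the column with entries ${\rm Res}\,z^{m-3}e^\theta dz$ is congruent to a linear
combination of the columns of $M$. Its entries are $2\rho^2,2\rho,1,0,\dots$ for $m=0,1,2,3,\dots$.
Adjoining it to $M$ gives a square matrix whose determinant is congruent to zero:
\begin{equation}
2\rho^2D_0-2\rho D_1+D_2\equiv0 .
\end{equation}
It follows that $\partial_\vp D_0\equiv-\rho^2D_0$ modulo $\vp^r$. Thus $D_0\exp\sum T_{jl}s_js_l$ is
constant modulo $\vp^{r+1}$, as required.

At $\vp=0$ we have $M_{mn}=h_{2(r+1-n)-m}$. Reversing the order of the columns gives
$D_0=(-1)^{r(r-1)/2}\det(h_{2n-m})$. Substituting into \eqref{eq:Conformal} proves \eqref{eq:Blowup}.

\end{document}
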